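\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ep}{\epsilon}
\newcommand{\Wa}{\widetilde W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Rep}{Rep}
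\DeclareMathOperator{\Lie}{Lie}
\def\SO{{\rm SO}}
\def\rO{{\rm O}}
\def\Sp{{\rm Sp}}
\def\SU{{\rm SU}}
\def\Spin{{\rm Spin}}
\def\Spr{{\rm Spr}}

\begin{document}

\title[Disconnected centralizers and torsion in K-theory]{Disconnected centralizers and torsion in the K-theory of $p$-adic groups and affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a split almost simple group over a non-archimedean local field. Solleveld left open whether the K-theory of the Iwahori-spherical $C^*$-algebra of $\cG$ can have torsion. We show that it can, and we find all Dynkin types in which this happens: they are the types $D_n$ with $n \in \{9,11,13,15\}$ or $n \geq 16$.

We also compute the torsion for the affine Weyl group of type $D_9$. It follows that the rational K-theory isomorphism of Niblo, Plymen and Wright for Langlands dual affine Weyl groups has no integral version.

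The main tool is the Springer correspondence for disconnected groups. Applied to all centralizers in the dual group at once, it splits the problem into pieces indexed by unipotent classes. Each piece is governed by explicit crystallographic groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper has a topological part and a Lie-theoretic part. The first concerns crystallographic groups and needs no knowledge of $p$-adic groups. The second shows how such groups arise from Langlands parameters. We describe the application before the method.

Let $\cG$ be a split connected reductive group over a non-archimedean local field $F$. Let $K$ be a compact form of its complex dual group, with maximal torus $T$ and Weyl group $W$. The Iwahori-spherical representations determine a direct summand of $C_r^*(\cG (F))$. It is Morita equivalent to the $C^*$-completion $\cC (\cG)$ of the Iwahori--Hecke algebra. Modulo torsion, $K_* (\cC (\cG))$ equals $K^*_W (T)$ \cite{BaNi,Sol1}, and that can be read off from the extended quotient of $T$ by $W$. The torsion is invisible to this method. To our knowledge the situation was as follows.
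\begin{itemize}
\item Solleveld \cite{Sol2} compared $K_* (\cC (\cG))$ with $K_W^* (T)$ integrally, and computed these groups for the classical root data, including that of $\SO_{2n}$. He found no torsion, and left open whether other root data can produce any.
\item Niblo, Plymen and Wright \cite{NPW} proved that Langlands dual extended affine Weyl groups have rationally isomorphic K-theory. Without torsion, this isomorphism would also exist over $\Z$.
\item Majda, Niblo, Plymen and Wright \cite{MNPW} studied the extended quotients for dual groups of types $B$, $C$ and $D$, including spin groups.
\end{itemize}
Our main result answers Solleveld's question. We write
\[
\cN = \{9,11,13,15\} \cup \{ n \in \Z : n \geq 16 \} .
\]

\begin{thmintro}\label{thm:A} (See Theorem \ref{thm:main}) \\
Let $\cG$ be split and almost simple.
\enuma{
\item The group $K_* (\cC (\cG))$ is torsion-free, unless $\cG$ has type $D_n$ with $n \in \cN$.
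\item If $\cG$ is simply connected or adjoint of type $D_n$ with $n \in \cN$, then $K_* (\cC (\cG))$, and hence $K_* (C_r^* (\cG (F)))$, has an element of order two.
}
\end{thmintro}

For $n \in \cN$ the remaining forms are $\SO_{2n}$, which is treated in \cite{Sol2}, and the half-spin groups, for which we do not decide the question. In the smallest case we can be precise at the level of affine Weyl groups.

\begin{thmintro}\label{thm:B} (See Theorem \ref{thm:D9}) \\
Let $\Wa$ be the affine Coxeter group of type $D_9$, and let $\Wa^\vee$ be the extended affine Weyl group of the dual root datum. The torsion subgroups are
\[
\begin{array}{c|ccc}
 & K_0 (\C [\Wa]) & K_0 (C^* (\Wa)) & K_0 (C^* (\Wa^\vee)) \\ \hline
\Tors & (\Z/2\Z)^2 & \Z / 2\Z & 0 .
\end{array}
\]
In particular the duality of \cite{NPW} fails integrally. Moreover $K_0 (\C [\Wa]) \to K_0 (C^* (\Wa))$ is not injective.
\end{thmintro}

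We turn to the method. Aubert, Moussaoui and Solleveld \cite{AMS1} analyse an enhanced L-parameter by fixing its restriction to the Weil group and applying a Springer correspondence in the centralizer of that restriction, which is usually disconnected. For Iwahori-spherical tempered representations the restriction is an element $t \in K$. We let $t$ vary, and we keep track of the integral structure. The compatibility of their correspondence with Levi subgroups then yields a splitting of chain complexes.

\begin{thmintro}\label{thm:C} (See Theorem \ref{thm:split} and Proposition \ref{prop:Omega}) \\
For every compact connected Lie group $K$, the Bredon chain complex of $X_* (T) \rtimes W$ is a direct sum of complexes indexed by the unipotent classes $u$ of $K_\C$. The homology of the $u$-th complex is a direct summand of the Bredon homology of finitely many virtually abelian groups, which are determined by the centralizer of $u$.
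\end{thmintro}

Torsion first appears for the class $(5,5,3,3,1,1)$ of $\SO_{18}(\C)$. Its reductive centralizer is $S(\rO_2 \times \rO_2 \times \rO_2)$, and the component group acts on a three-dimensional torus by even sign changes.

Several ingredients have earlier sources. Reeder \cite{Ree1} split the representation ring of a Weyl group along unipotent classes in order to study elliptic representations. Herb \cite{Her} noticed that the R-groups of even sign changes give unusual tempered representations of $\SO_{2n}(F)$. Torsion in the equivariant K-theory of three-dimensional tori is known from crystallography, see \cite{SSG}. We prove what we need about it.

\section{Bredon homology of crystallographic groups}
\label{sec:Bredon}

In this section $\Omega$ is a discrete group that acts properly and cocompactly, by affine isometries, on a Euclidean space $V$. The action may have a finite kernel. We write $\Rep (A)$ for the complex representation ring of a finite group $A$.

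Choose an invariant triangulation of $V$ in which the stabilizer $\Omega_\sigma$ of each simplex $\sigma$ fixes it pointwise. The Bredon chain complex is
\[
C_p (\Omega) = \bigoplus\nolimits_{\sigma \subset V / \Omega,\; \dim \sigma = p} \Rep (\Omega_\sigma) ,
\]
with boundary maps given by induction. Its homology is denoted $H_* (\Omega)$. One may replace $V$ by any convex polyhedron with such an action, because the fixed sets of finite subgroups are nonempty and convex. The dual complex, whose maps are restrictions, computes the Bredon cohomology $H^* (\Omega)$.

Suppose that $\Omega = \Lambda \rtimes A$, with $A$ a finite group acting on a lattice $\Lambda$, and put $T_\Lambda = (\Lambda \otimes \R) / \Lambda$. We use the following standard facts \cite{MiVa,Luc,LuRe,BaLu}.
\begin{itemize}
\item The Baum--Connes map is an isomorphism $K_*^A (T_\Lambda) \to K_* (C^* (\Omega))$.
\item There are Atiyah--Hirzebruch spectral sequences $H_* (\Omega) \Rightarrow K_*^A (T_\Lambda)$ and $H^* (\Omega) \Rightarrow K^*_A (T_\Lambda)$. Their differentials $d_3, d_5, \ldots$ have finite image.
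\item $K_0 (\C [\Omega]) \cong H_0 (\Omega)$, and its map to $K_0 (C^* (\Omega))$ is the edge homomorphism.
\end{itemize}
So if $H_* (\Omega)$ is torsion-free, then so are all these K-groups. With $\Lambda^*$ the dual lattice, the universal coefficient theorem for $C(T_\Lambda) \rtimes A = C^* (\Lambda^* \rtimes A)$ gives
\begin{equation}\label{eq:dual}
\Tors K_j (C^* (\Lambda \rtimes A)) \cong \Tors K_A^{j+1}(T_\Lambda) = \Tors K_{j+1} (C^* (\Lambda^* \rtimes A)) .
\end{equation}

We call $\Omega$ \emph{cubical} if it has a normal subgroup $D \cong D_\infty^{\dim V}$ whose $i$-th factor acts on the $i$-th coordinate of $V$, as an infinite dihedral reflection group.

\begin{lem}\label{lem:free}
The group $H_* (\Omega)$ is torsion-free in each of the following cases.
\enuma{
\item $\Omega$ is abelian.
\item $\dim V \leq 1$.
\item $\Omega = \Z^2 \rtimes \{\pm 1\}$.
\item $\Omega$ is cubical. In this case also $H_p (\Omega) = 0$ for $p > 0$.
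}
\end{lem}
\begin{proof}
Let $E$ be the kernel of the action.\\
(a) Here $\Omega$ acts by translations, and $H_* (\Omega) = \Rep (E) \otimes H_* (V / \Omega ; \Z)$.\\
(b) The case $V = 0$ is clear. If $\Omega$ acts on a line by translations, the complex is $1 - s : \Rep (E) \to \Rep (E)$, where $s$ permutes $\Irr (E)$. It has free cokernel. Otherwise $\Omega = A *_E B$ with $[A:E] = [B:E] = 2$, and the complex is $\Rep (E) \to \Rep (A) \oplus \Rep (B)$. The distinct representations $\ind_E^A \rho$ with $\rho \in \Irr (E)$ form part of a $\Z$-basis of $\Rep (A)$, and likewise for $B$. In these bases the differential is the signed incidence matrix of a graph, so its cokernel is free.\\
(c) The regular representations span a subcomplex, namely the chain complex of $V / \Omega \cong S^2$. The quotient complex is $\Z^4$ in degree zero.\\
(d) A cube $\square$ is a strict fundamental domain for $D$, and $\Omega = D \rtimes B$ with $B$ the stabilizer of $\square$. For $x \in \square$ we have $\Omega_x = D_x \rtimes B_x$, where $D_x$ is generated by the commuting reflections in the facets through $x$. A character of $D_x$ amounts to a closed face $\Phi \ni x$, the intersection of the facets whose reflections it sends to $-1$. By Clifford theory, $\Irr (\Omega_x)$ is parametrized by the $B_x$-orbits of pairs $(\Phi,\beta)$ with $\beta \in \Irr (B_{x,\Phi})$.

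A boundary map sends $(\Phi,\beta)$ to $(\Phi, \ind \beta)$ plus terms with a smaller face. Filter the complex by $\dim \Phi$. Each graded piece is the Bredon complex of $B$ acting on a disjoint union of closed faces. The faces are convex, so this piece has homology $\bigoplus_{\Phi} \Rep (B_\Phi)$, with $\Phi$ running modulo $B$, in degree zero only.
\end{proof}

Next we introduce the groups that are responsible for torsion. Let $A_k \subset \{\pm 1\}^k$ be the group of even sign changes of $\R^k$, and put
\[
\Lambda_k = \Z^k + \Z (\tfrac12, \ldots, \tfrac12), \qquad
\Lambda_k^* = \{ z \in \Z^k : \textstyle\sum_i z_i \text{ is even} \}, \qquad T_k = \R^k / \Lambda_k .
\]

\begin{prop}\label{prop:tors}
\enuma{
\item $K^0_{A_3}(T_3)$ has an element of order two.
\item $K^1_{A_4}(T_4)$ has order $2$ or $4$.
\item For $p = 0,1,2,3$ the group $H_p (\Lambda_3^* \rtimes A_3)$ is $\Z^7 \oplus (\Z / 2\Z)^2,\, 0,\, 0,\, \Z$.
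}
\end{prop}
\begin{proof}
(a) Let $\nu$ be the character of $\Omega = \Lambda_3 \rtimes A_3$ with kernel $\Z^3 \rtimes A_3$. It defines an equivariant line bundle $L$ on $T_3$. Every $a \in A_3$ fixes a coordinate. If $(\lambda,a)$ has a fixed point in $\R^3$, then that coordinate of $\lambda$ vanishes, so $\lambda \in \Z^3$. Thus $\nu$ is trivial on all point stabilizers, and $x = [L] - 1$ vanishes on every orbit. By Mayer--Vietoris $x$ is nilpotent. Since $x^2 = -2x$, a power of two kills $x$.

Suppose that $x = 0$. Taking determinants shows that $L$ is equivariantly trivial. Then there is a continuous $f : \R^3 \to \C$ with $e^{f(\omega v)} = \nu (\omega) e^{f(v)}$ for all $\omega, v$. The difference $f(\omega v) - f(v)$ does not depend on $v$, so it is a homomorphism $\Omega \to \C$. That is zero, because $A_3$ has no invariants in $\R^3$. Hence $\nu = 1$, a contradiction.

(b) Let $\Omega = \Lambda_4 \rtimes A_4$ and $\square = [0,\frac12]^4$. The quotient of $\R^4$ by $\Z^4 \rtimes A_4$ consists of two copies of $\square$, glued along the boundary. The other coset in $\Omega$ acts on each copy by the antipodal map $\tau$. So $X = \R^4 / \Omega$ is the suspension of $Y = \partial \square / \tau \cong \R P^3$. The two cone points have stabilizers of order two. An open face of $\square$ of codimension $j \geq 1$ has as stabilizer the even subgroup of $(\Z / 2\Z)^j$. All other points have trivial stabilizer.

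Consider the Bredon cochain complex of $Y$. A face, together with a character of $(\Z / 2\Z)^j$, is given by a nonempty set of $j$ coordinates, each labelled by an end of $[0,\frac12]$ and a character of $\Z / 2\Z$. The group $\Gamma = (\Z / 2\Z)^2$ permutes the four labels simply transitively. One generator is $\tau$, and the other flips the character. Therefore our cochains have as basis the $\Gamma$-orbits of simplices in the join $J = \Gamma * \Gamma * \Gamma * \Gamma$.

In the cochain complex of $[0,\frac12]$, change the sign of the generator at $0$. Then the differential becomes the augmentation, and the flip of the interval acts as $-1$ times a permutation of the basis. In the fourth tensor power these signs cancel. Hence the $p$-cochains of $Y$ are the $(3-p)$-chains of $J / \Gamma$, compatibly with differentials. As $J$ is 2-connected and $\Gamma$ acts freely,
\[
H^1 (Y ; \Rep) \cong H_2 (\Gamma ; \Z) \cong \Z / 2\Z .
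\]
The coefficient system $\Rep$ splits as $\Z \oplus I$, where $I$ consists of the virtual representations of dimension zero. The constant part contributes $H^* (X;\Z)$, which is $\Z,0,0,\Z / 2\Z, \Z$. The part $I$ is supported on the 2-skeleton of $Y$ and on the two cone points. We obtain
\[
H^1 (\Omega) \cong \Z / 2\Z, \qquad H^3 (\Omega) \cong \Z / 2\Z, \qquad H^4 (\Omega) \cong \Z .
\]
So $d_3$ vanishes on $H^1 (\Omega)$, and $K^1_{A_4}(T_4)$ is an extension of $H^1 (\Omega)$ by a quotient of $H^3 (\Omega)$.

(c) The group $\Omega = \Lambda_3^* \rtimes A_3$ is generated by rotations. Hence $X = \R^3 / \Omega$ is a simply connected closed 3-manifold, and it has the homology of $S^3$. The points with stabilizer isomorphic to $A_3$ are those of $\Z^3 \cup (\Z + \frac12)^3$, and they form four orbits. The singular set of $X$ is the disjoint union of two graphs. Each has two vertices joined by three edges, one for every subgroup of order two in $A_3$.

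The regular representations span a subcomplex with homology $H_* (X;\Z)$. The quotient complex lives on the singular set. Its differential is injective, because the elements $1 + \chi$ with $1 \neq \chi \in \Irr (A_3)$ are linearly independent modulo the regular representation. This determines $H_p (\Omega)$ for $p > 0$.

The representations induced from proper subgroups of $A_3$ span the sublattice $I' \subset \Rep (A_3)$ of elements of even dimension. So each graph contributes
\[
\Rep (A_3)^2 / \{ (x,-x) : x \in I' \} \cong \Rep (A_3) \oplus \Z / 2\Z .
\]
The group $H_0 (\Omega)$ is the sum of these two contributions, with their regular representations identified.
\end{proof}

\section{The Springer correspondence in families}

Let $H$ be a complex reductive group, possibly disconnected. Choose a Borel subgroup $B$ of $H^\circ$ with maximal torus $T_H$, and put $W_H = N_H (T_H) / T_H$. For unipotent $u \in H$ we write $A_H (u) = \pi_0 (Z_H (u))$ and
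\[
\cB_u^H = \{ hB \in H / B : h^{-1} u h \in B \} .
\]
The cohomology of $\cB_u^H$ carries commuting actions of $W_H$ and $A_H (u)$. We say that $\rho \in \Irr (A_H (u))$ has \emph{Springer type} if the cuspidal support of $(u,\rho)$, in the sense of \cite{AMS1}, is the maximal torus with the trivial local system. Equivalently, $\rho$ occurs in the top cohomology of $\cB_u^H$. The trivial representation always has Springer type. We put
\[
S_H (u,\rho) = \Hom_{A_H (u)} \big( \rho, H^* (\cB_u^H) \big) \in \Rep (W_H) .
\]

\begin{thm}\label{thm:AMS}
Let $L$ be the centralizer in $H$ of a subtorus of $T_H$. For unipotent $u \in L$, the group $A_L (u)$ is a subgroup of $A_H (u)$.
\enuma{
\item The elements $S_H (u,\rho)$, for the conjugacy classes of pairs of Springer type, form a $\Z$-basis of $\Rep (W_H)$.
\item Suppose that $\rho' \in \Irr (A_L (u))$ occurs in the restriction of $\rho \in \Irr (A_H (u))$. Then $\rho$ has Springer type if and only if $\rho'$ has.
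\item $H^* (\cB_u^H) \cong \ind_{W_L}^{W_H} H^* (\cB_u^L)$ as representations of $W_H \times A_L (u)$.
}
\end{thm}
\begin{proof}
These results are known.\\
(a) By \cite[Theorem 4.7]{AMS1}, the top degree parts of the $S_H (u,\rho)$ run once through $\Irr (W_H)$. The 2-cocycle in that theorem is trivial for our cuspidal support. By the decomposition of the Springer sheaf into intersection complexes, the lower degrees only involve larger unipotent classes.\\
(b) This is a case of \cite[Theorem 4.8.a]{AMS1}.\\
(c) For connected $H$ this is the induction theorem of Alvis and Lusztig, see \cite[\S 3.3]{Ree1}. In general it is the induction theorem for standard modules in \cite[\S 3]{AMS2}, with $r = 0$ and with $\sigma$ generic in the Lie algebra of the subtorus. The structure of a standard module over $W_H \times A_L (u)$ does not depend on $\sigma$.
\end{proof}

From now on $K$ is a compact connected Lie group with complexification $G$, maximal torus $T$ and Weyl group $W$. We write $\Wa = X_* (T) \rtimes W$. The complex $C_* (\Wa)$ lives on $T / W$, with coefficients $\Rep (W_t)$ at $t$.

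For each unipotent class of $G$ we fix a representative $u$ and an associated homomorphism $\phi_u : \SU (2) \to K$. Put
\[
R_u = Z_K (\mathrm{im}\, \phi_u), \qquad \bar R_u = R_u / Z(K),
\]
and let $Y_u$ be the space of conjugacy classes of $R_u$. By the Jacobson--Morozov theorem for $Z_G (t)$, the unipotent classes of $Z_G (t)$ correspond bijectively to the points of $\bigsqcup_u Y_u$ over $t \in T / W$. For $t \in R_u$ we have
\[
A(t,u) := A_{Z_G (t)}(u) = \pi_0 (Z_{R_u}(t)) .
\]
Representations of Springer type are trivial on $Z(K)$. So they factor through the component group $\bar A (t,u)$ of the stabilizer of $t$ in $\bar R_u$. Let $\Rep^\Spr (t,u) \subset \Rep (\bar A (t,u))$ be their span.

The maps $Y_u \to T / W$ are piecewise linear and have finite fibres. We choose triangulations for which they are simplicial, and for which all orbit types are constant on open simplices. A point close to $t \in R_u$ is conjugate to $t' = t \exp X$, with $X \in \Lie Z_{R_u}(t)$ small. Then
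\begin{equation}\label{eq:slice}
Z_G (t') \text{ is the centralizer of } X \text{ in } Z_G (t) .
\end{equation}
This gives inclusions $A(t',u) \subset A(t,u)$ and $\bar A (t',u) \subset \bar A(t,u)$. Let $\bar C_* (u)$ be the chain complex of $Y_u$ with coefficients $\Rep (\bar A (t,u))$ and with induction as boundary maps.

\begin{thm}\label{thm:split}
\enuma{
\item The groups $\Rep^\Spr (t,u)$ form a subcomplex $C_* (u)$ of $\bar C_* (u)$, and it is a direct summand.
\item There is an isomorphism of chain complexes $\bigoplus_u C_* (u) \to C_* (\Wa)$, which respects the simplices of $T/W$.
}
\end{thm}
\begin{proof}
(a) By \eqref{eq:slice} and Theorem \ref{thm:AMS}.b, induction preserves the span of the irreducibles of Springer type, and also the span of the other irreducibles.\\
(b) For $H = Z_G (t)$ we have $W_H = W_t$. Send $\rho \in \Rep^\Spr (t,u)$ to $S_H (u,\rho)$. By Theorem \ref{thm:AMS}.a this is bijective over every simplex of $T/W$. Let $L = Z_G (t')$ be as in \eqref{eq:slice}. Frobenius reciprocity and Theorem \ref{thm:AMS}.c give
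\[
S_H \big( u, \ind_{A(t',u)}^{A(t,u)} \rho' \big) = \Hom_{A(t',u)} \big( \rho', H^* (\cB_u^H) \big) = \ind_{W_{t'}}^{W_t} S_L (u,\rho') .
\]
So the map commutes with the differentials.
\end{proof}

\section{Conjugacy classes in disconnected compact groups}

We relate $\bar C_* (u)$ to Section \ref{sec:Bredon}. Let $R$ be a compact Lie group, and let $\bar R$ be a quotient of $R$ by a closed central subgroup. Fix a component $X = x R^\circ$, with stabilizer $N \subset \bar R$ under conjugation. Let $\fz$ be the centre of $\Lie R$. The subspace $V = \fz^x$ depends only on $X$.

\begin{prop}\label{prop:Omega}
There is a discrete group $\Omega$, which acts properly and cocompactly by affine isometries on $V$, such that:
\enuma{
\item $H_* (\Omega)$ is the homology of $X / N$ with coefficients $t \mapsto \Rep (\pi_0 (\bar R_t))$, where $\bar R_t$ denotes the stabilizer of $t$.
\item There is an exact sequence $\pi_1 (R^\circ) \to \Omega \to \pi_0 (N) \to 1$. The kernel of the first map is $(1-x) \pi_1 (R^\circ)$. If $X = R^\circ$, then $\Omega = \pi_1 (R^\circ) \rtimes \pi_0 (\bar R)$.
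}
\end{prop}
\begin{proof}
Let $\tilde X \to X$ be the universal cover. Let $\tilde N$ be the group of pairs consisting of an element of $N$ and a lift of its action to $\tilde X$. This is an extension of $N$ by $\pi_1 (R^\circ)$. We put $\Omega = \pi_0 (\tilde N)$. Part (b) follows from the homotopy sequence of this extension, which splits if $N$ has a fixed point in $X$.

Identify $\tilde X$ with the universal cover $R_{\rm sc} \times \fz$ of $R^\circ$. Then $\tilde N^\circ$ acts like $R_{\rm sc} \times \fz$ acts on itself by $x$-twisted conjugation. For a simply connected compact group, twisted centralizers are connected and the twisted conjugacy classes form a compact convex polytope $P$, see \cite{MoWe}. Hence $\tilde N^\circ$ has connected stabilizers in $\tilde X$, and
\[
\tilde X / \tilde N^\circ = P \times \fz / (1-x) \fz \cong P \times V .
\]
The group $\Omega$ acts on both factors by isometries, and $(P \times V) / \Omega = X / N$. The stabilizer in $\tilde N$ of a point over $t \in X$ is isomorphic to $\bar R_t$. So the stabilizer in $\Omega$ of the corresponding point of $P \times V$ is $\pi_0 (\bar R_t)$, compatibly with the inclusions for nearby points. Since $P \times V$ is convex, (a) follows.
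\end{proof}

\begin{ex}\label{ex:O}
For compact symplectic groups $\Omega = 1$. Let $R = \bar R = \rO (m)$. For $t \in X$, the group $\pi_0 (Z_R (t))$ is generated by the classes $r^+$ and $r^-$ of reflections in the $(+1)$-eigenspace and the $(-1)$-eigenspace of $t$, as far as these spaces are nonzero. We find:
\begin{itemize}
\item If $m = 1$, then $\Omega$ has order two. It is generated by $r^+$ or by $r^-$.
\item If $m = 2$ and $X = \SO (2)$, then $\Omega = \langle r^+, r^- \rangle \cong D_\infty$. Let $v \in V = \R$ represent the rotation over $\pi v$. Then $r^+ (v) = -v$ and $r^- (v) = 2 - v$.
\item In all other cases $V = 0$ and $\Omega = \langle r^+ \rangle \times \langle r^- \rangle$. Indeed $|\Omega| \leq 4$, and some $t \in X$ has both eigenvalues.
\end{itemize}
\end{ex}

\section{Unipotent centralizers: the torsion-free cases}
\label{sec:free}

We apply Proposition \ref{prop:Omega} to the action of $\bar R_u$ on $R_u$. This shows that the homology of $\bar C_* (u)$ is a finite direct sum of groups $H_* (\Omega)$. We refer to these $\Omega$ as the groups attached to $u$.

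\begin{prop}\label{prop:class}
Let $K$ be almost simple of type $B_n$, $C_n$ or $D_n$, and let $\Omega$ be attached to $u$. Put $k = \dim V$. At least one of the following holds.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\Omega$ is cubical. This includes the case $k = 0$.
\item $K$ has type $D_n$. The partition of $u$ has $k \geq 1$ distinct odd parts, each of multiplicity two. The group $\Omega$ acts faithfully on $V$, with linear parts in $A_k$.
\end{enumerate}
For $K = \Spin (2n)$, a class $u$ as in (ii) has exactly one attached group that is not cubical, and this group is $\Lambda_k^* \rtimes A_k$.
\end{prop}
\begin{proof}
We first take $K$ among $\Sp (n)$, $\SO (N)$ and $\Spin (N)$. Let $R^+$ be the centralizer of $\phi_u$ in $\Sp (n)$ or in $\rO (N)$. It is a product of compact symplectic groups and of groups $\rO (m_a)$. Here $m_a$ is the multiplicity of a part $a$, which is even for $\Sp (n)$ and odd for $\rO (N)$. By Example \ref{ex:O}, the group of a component of $R^+$ is
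\[
\Omega^+ = D_\infty^k \times E ,
\]
where $E$ is an elementary abelian 2-group generated by elements $r_a^\pm$.

Let $\ep^\pm$ be the character of $\Omega^+$ that is $-1$ on every $r_a^\pm$ and $1$ on every $r_a^\mp$. In the orthogonal case the determinant induces $\ep^+ \ep^-$. The cover $\Spin (N) \to \SO (N)$ is $\rO (N)$-equivariant, so its monodromy is a character of $\Omega^+$. Let $\tilde t$ be a lift of $t$, and let $g \in \rO (N)$ centralize $t$. In the Clifford algebra one sees that $g$ multiplies $\tilde t$ by the determinant of $g$ on $\ker (t+1)$. Since $\Omega^+$ is generated by stabilizers, the monodromy is $\ep^-$.

Let $\chi$ be trivial for $\Sp (n)$, let it be $\ep^+ \ep^-$ for $\SO (N)$, and let it be $(\ep^+, \ep^-)$ for $\Spin (N)$. Then $\Omega$ is $\ker \chi$, divided by the image of the centre of $\Sp (n)$ or $\SO (N)$. That image lies in $E$. After splitting $E \to \chi (E)$ we get
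\[
\Omega \cong E_0 \times \Omega', \qquad \Omega' = \{ g \in D_\infty^k : \chi (g) \in \chi (E) \} ,
\]
where $E_0$ is an elementary abelian 2-group that acts trivially on $V$.

If $K = \Sp (n)$ or $E \neq 1$, then $\Omega'$ is $D_\infty^k$, $\ker \ep^-$ or $\ker \ep^+$. The group $\ker \ep^\mp$ contains the normal subgroup generated by the conjugates of the $r_a^\pm$, which is again a product of $k$ infinite dihedral groups. So $\Omega$ is cubical.

In the orthogonal case, $E = 1$ means that every odd part has multiplicity two, and that we consider the identity component of $R^+$. Then $N$ is even and $\Omega = \ker \chi \subset D_\infty^k$. If $k \geq 1$ we are in case (ii). For $\Spin (N)$ the map $\chi$ is then surjective, so there is only one attached group over this component. After rescaling $V$ it is $\Lambda_k^* \rtimes A_k$.

Every remaining $K$ is the quotient of one of the above groups $K'$ by a central element $z$ of order two, which acts as $-1$ in the standard representation. The group $\Omega$ contains a group $\Omega_1 = E_0 \times \Omega'$ for $K'$ with index at most two. We may assume that the index is two and that $k \geq 1$. An element $\tau \in \Omega \setminus \Omega_1$ lifts a map $t \mapsto z g t g^{-1}$. So it acts on each coordinate of $V$ as $v \mapsto \pm v + (\text{odd integer})$. It exchanges the conjugacy classes of $r_a^+$ and $r_a^-$, which rules out $\Omega' = \ker \ep^\pm$. If $\Omega_1$ is as in (ii), then $\Omega$ acts faithfully. Its linear parts come from $R^+ \cap \SO (N)$, so they lie in $A_k$.

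Finally let $\Omega' = D_\infty^k$. We may assume that $\tau$ acts as $v \mapsto 1 - v$ on all coordinates. Then $\tau^2$ lies in $E_0$, which is central in $\Omega_1$, and $\tau r_a^+ \tau^{-1} \in r_a^- E_0$. The involutions $r_a^+$ and $\tau r_a^+ \tau^{-1}$ generate a copy of $D_\infty^k$ that acts faithfully on $V$. It is normalized by $\tau$ and by $E_0$, so $\Omega$ is cubical.
\end{proof}

In case (ii), the even parts of the partition have even multiplicities. Therefore
\begin{equation}\label{eq:k}
k \equiv n \pmod 2 \qquad \text{and} \qquad n \geq 1 + 3 + \cdots + (2k-1) = k^2 .
\end{equation}

\begin{thm}\label{thm:free}
Suppose that all simple factors of $K$ have type $A$, or that $K$ is almost simple and not of type $D_n$ with $n \in \cN$. Then $H_* (\Wa)$, $K_* (C^* (\Wa))$ and $K^*_W (T)$ are torsion-free.
\end{thm}
\begin{proof}
By Theorem \ref{thm:split} it suffices to show that $H_* (\Omega)$ is torsion-free for every attached group $\Omega$. We use Lemma \ref{lem:free} throughout.

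In type $A$ the group $\bar R_u$ is connected. So $\Omega$ is abelian, by Proposition \ref{prop:Omega}.b.

In types $B$, $C$ and $D$ only case (ii) of Proposition \ref{prop:class} needs attention. Since $n \notin \cN$, \eqref{eq:k} forces $k \leq 2$. Then $\Omega$ is $\Z$, $\Z^2$ or $\Z^2 \rtimes \{\pm 1\}$.

In the exceptional types, the tables in \cite[\S 13.1]{Car} show that $\dim \fz \leq 1$, with two exceptions. These are the class $D_4 (a_1)$ in $E_6$ and the class $A_4 + A_1$ in $E_7$. For both, $R_u^\circ$ is a two-dimensional torus. The group $\pi_0 (\bar R_u)$ acts on it as the reflection group $S_3$ in the first case, and as $\{\pm 1\}$ in the second. So $\dim V = 2$ only occurs for central translates of $R_u^\circ$. Then $\Omega$ is $\Z^2 \rtimes S_3$ or $\Z^2 \rtimes \{\pm 1\}$. The former is a group $\Wa$ of type $A_2$, which we have already treated.
\end{proof}

\section{The tempered Iwahori-spherical dual}

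Let $\cG$ be a split $F$-group with complex dual group $G$. We recall three results about $\cC (\cG)$.

The first is the Plancherel decomposition \cite{Ply,DeOp}:
\begin{equation}\label{eq:Planch}
\cC (\cG) \cong \bigoplus\nolimits_{(\cM,\delta)} C \big( X_\cM , \End (V_\delta) \big)^{W_\delta} .
\end{equation}
Here $(\cM,\delta)$ runs through finitely many Levi subgroups with Iwahori-spherical discrete series representations. Further $X_\cM$ is the torus of unitary unramified characters of $\cM (F)$, and $V_\delta$ is the space of Iwahori-fixed vectors in the induced representation. The finite group $W_\delta$ acts affinely on $X_\cM$, and projectively on $V_\delta$ by unitary intertwining operators that depend continuously on $\chi \in X_\cM$.

The second is the theorem of Knapp, Stein and Silberger \cite{Sil}. If the relative Weyl group $W(\cG,\cM)$ contains no reflections, then the intertwining operators for the stabilizer of $\delta \otimes \chi$ are linearly independent.

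The third is the classification of Kazhdan, Lusztig and Reeder \cite{KaLu,Ree2}, in the form given in \cite{Sol3}. The irreducible representations $\pi (u,t,\rho)$ of $\cC (\cG)$ are parametrized by $u$, by $t \in Y_u$ and by $\rho \in \Irr (A(t,u))$ of Springer type. This is compatible with unramified twists. Let $L \subset G$ be a Levi subgroup that contains $t$ and the image of $\phi_u$. Then the representation parabolically induced from $\pi_L (u,t,\rho')$ is
\begin{equation}\label{eq:ind}
\bigoplus\nolimits_\rho \Hom (\rho',\rho) \otimes \pi (u,t,\rho) ,
\end{equation}
where the homomorphisms are taken over the component group for $L$.

\begin{prop}\label{prop:padic}
If $H_* (\Wa)$ is torsion-free, then so is $K_* (\cC (\cG))$.
\end{prop}
\begin{proof}
On each $X_\cM$, the map $\pi (u,t,\rho) \mapsto t$ comes from an affine map $X_\cM \to T$ with finite fibres. This makes $\cC (\cG)$ an algebra over $C(T/W)$. Refine the triangulation of $T / W$, so that the stabilizers in $W_\delta$ are constant along the open simplices of the induced triangulation of $X_\cM$. Over each open simplex of $T/W$, the algebra \eqref{eq:Planch} is then a trivial bundle of finite-dimensional $C^*$-algebras. The filtration by skeleta gives a spectral sequence that converges to $K_* (\cC (\cG))$.

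The $K_0$-group of the fibre at a point of $T/W$ is dual to the Grothendieck group of its representations. That Grothendieck group is the direct sum of the $\Rep^\Spr (t,u)$ over this point. The differential $d_1$ is the transpose of specialization of representations to the faces of a simplex.

To compute it, let $t' = t \exp X$ be as in \eqref{eq:slice}, and let $L = Z_G (X)$. For $0 < s \leq 1$, the representation $\pi (u, t \exp sX, \rho')$ is induced from the twist of $\pi_L (u,t,\rho')$ by the unramified character $\exp sX$. By \eqref{eq:ind} its limit at $s = 0$ corresponds to $\ind_{A(t',u)}^{A(t,u)} \rho'$. So the $E_1$-page is the dual of $\bigoplus_u C_* (u)$. By Theorem \ref{thm:split} the $E_2$-page is $H^* (\Wa)$, which is torsion-free by assumption.

The rank of $K_* (\cC (\cG))$ equals that of $K^*_W (T)$, by \cite{BaNi} and \cite[\S 5.1]{Sol1}. That is the total rank of $H^* (\Wa)$. Hence all further differentials vanish, and $K_* (\cC (\cG))$ is an iterated extension of free abelian groups.
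\end{proof}

Now we exhibit the summands of \eqref{eq:Planch} that carry torsion.

\begin{prop}\label{prop:block}
Let $n = a_1 + \cdots + a_k$ with distinct odd $a_i > 0$, and let $\cG$ have type $D_n$. If $\cG$ is simply connected, then $\cC (\cG)$ has a direct summand that is Morita equivalent to $C(\R^k / \Lambda_k) \rtimes A_k$. If $\cG$ is adjoint, the same holds with $\Lambda_k^*$.
\end{prop}
\begin{proof}
Let $\cM$ be the Levi subgroup whose roots are the $e_i - e_j$ within blocks of sizes $a_1,\ldots,a_k$, and let $\delta$ be its Steinberg representation. The cocharacter lattice of $X_\cM$ consists of the vectors in $X_* (T)$ that are constant on blocks. For simply connected $\cG$ we have $X_* (T) = \Lambda_n$, and we find $\Lambda_k$. For adjoint $\cG$ we have $X_* (T) = \Lambda_n^*$, and we find $\Lambda_k^*$ because the $a_i$ are odd.

The blocks have distinct odd sizes. So an element of $W(\cG,\cM)$ can only change the signs of an even number of blocks, and $W(\cG,\cM) = A_k$. This group fixes $\delta$. The twists $\delta \otimes \chi$ are pairwise inequivalent, as one sees from the action of the Bernstein subalgebra on the Iwahori-fixed line. Hence $W_\delta = A_k$, acting linearly on $X_\cM$.

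As a module over the finite Hecke algebra of $W$, the space $V_\delta$ is induced from the sign character of a parabolic subalgebra. So it contains the sign character exactly once. We normalize all intertwining operators to act trivially on that line. Then they make $X_\cM \times V_\delta$ into a genuine $A_k$-equivariant vector bundle.

The group $A_k$ contains no reflections. So for each $\chi$ the operators of the stabilizer $(A_k)_\chi$ are linearly independent, and every character of $(A_k)_\chi$ occurs in $V_\delta$. This means that $C(X_\cM, V_\delta)$ is a full Hilbert module over $C(X_\cM) \rtimes A_k$. Its algebra of compact endomorphisms is the summand of \eqref{eq:Planch} for $(\cM,\delta)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cG$ be split and almost simple.
\enuma{
\item If $\cG$ is not of type $D_n$ with $n \in \cN$, then $K_* (\cC (\cG))$ is torsion-free.
\item Let $n \in \cN$. For $\cG = \Spin_{2n}$ there is an element of order two in $K_{n+1}(\cC (\cG))$. For the adjoint group of type $D_n$ there is one in $K_n (\cC (\cG))$. Here degrees are taken modulo two.
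}
\end{thm}
\begin{proof}
(a) Combine Theorem \ref{thm:free} and Proposition \ref{prop:padic}.\\
(b) We apply Proposition \ref{prop:block}. For odd $n \geq 9$ we use the partition $(1,3,n-4)$, and for even $n \geq 16$ the partition $(1,3,5,n-9)$. The claim for $\Spin_{2n}$ follows from Proposition \ref{prop:tors}.a and b. The claim for the adjoint group then follows from \eqref{eq:dual}.
\end{proof}

\section{The affine Weyl group of type $D_9$}

In this section $K = \Spin (18)$. Then $\Wa = X_* (T) \rtimes W$ is the affine Coxeter group of type $D_9$, and we put $\Wa^\vee = X^* (T) \rtimes W$.

\begin{thm}\label{thm:D9}
\enuma{
\item $\Tors K_0 (\C [\Wa]) \cong (\Z / 2\Z)^2$.
\item $\Tors K_0 (C^* (\Wa)) \cong \Z / 2\Z$, and $K_1 (C^* (\Wa))$ is torsion-free.
\item $K_0 (C^* (\Wa^\vee))$ is torsion-free, and $\Tors K_1 (C^* (\Wa^\vee)) \cong \Z / 2\Z$.
\item The map $K_0 (\C [\Wa]) \to K_0 (C^* (\Wa))$ has a kernel of order two.
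}
\end{thm}
\begin{proof}
(a) By Proposition \ref{prop:class} and \eqref{eq:k}, every attached group is cubical or equal to $\Z$, with one exception. The exception is $\Lambda_3^* \rtimes A_3$, for the class $u_0 = (5,5,3,3,1,1)$. On the corresponding component of $Y_{u_0}$ the group $\bar A (t,u_0)$ is generically trivial. So by Theorem \ref{thm:AMS}.b all representations there have Springer type. Now Theorem \ref{thm:split}, Lemma \ref{lem:free} and Proposition \ref{prop:tors}.c show that
\[
\Tors H_0 (\Wa) \cong (\Z / 2\Z)^2, \qquad H_1 (\Wa) \text{ is free}, \qquad H_3 (\Wa) \cong \Z ,
\]
and that $H_p (\Wa) = 0$ for all other $p$. This proves (a).

(b) and (d) The only possible differential is $d_3 : H_3 (\Wa) \to H_0 (\Wa)$, and its image is finite. Thus $K_0 (C^* (\Wa))$ is the cokernel of $d_3$, while $K_1 (C^* (\Wa))$ is an extension of $\ker d_3 \cong \Z$ by $H_1 (\Wa)$. The image of $d_3$ is a cyclic subgroup of $(\Z / 2\Z)^2$. It remains to show that $d_3 \neq 0$.

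Let $U$ be a small open $W$-stable ball around $1 \in T$. Write $H_*^{\rm loc}$ for the Bredon homology of the pair $(T, T \setminus U)$. By Theorem \ref{thm:split} it is a sum of local contributions from the points $1 \in Y_u$. Near that point, $Y_u$ is the quotient by $\pi_0 (\bar R_u)$ of the product of a closed Weyl chamber with $\fz$. If $R_u^\circ$ is not a torus, this product equivariantly splits off a closed half-line along which the coefficients are constant, and the contribution vanishes. If $R_u^\circ$ is a torus, the contribution vanishes above its dimension. That dimension is at most two unless $u = u_0$.

The class $u_0$ contributes the local homology of $\R^3 / A_3$ at the origin. As in the proof of Proposition \ref{prop:tors}.c, this is $\Z$ in degree three and $\Rep (A_3) / I' \cong \Z / 2\Z$ in degree zero. Consequently $H_p^{\rm loc} = 0$ for $p > 3$, and $H_0^{\rm loc}$ has torsion. Moreover $H_3 (\Wa) \to H_3^{\rm loc}$ is bijective, since it sends a fundamental class to a local fundamental class.

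Karoubi \cite{Kar} proved that the compactly supported equivariant K-theory of a real representation of a finite group is torsion-free. By the universal coefficient theorem, $K_0^W (T, T \setminus U)$ is therefore torsion-free. It contains $H_0^{\rm loc} / d_3 (H_3^{\rm loc})$, so $d_3$ is nonzero on $H_3^{\rm loc}$. By naturality $d_3$ is nonzero on $H_3 (\Wa)$.

(c) This follows from (b) and \eqref{eq:dual}.
\end{proof}

\begin{rem}
The group $H_0^{\rm loc}$ is the quotient of $\Rep (W)$ by the representations induced from proper parabolic subgroups. So this elliptic quotient has 2-torsion for the finite Weyl group of type $D_9$. Any statement that elliptic quotients of Weyl groups are torsion-free (we recall one from \cite[\S 1]{Sol2}) thus needs an exception in type $D$. For that reason we have treated $\cC (\cG)$ and $C^* (\Wa)$ separately, without using the integral comparison theorem of \cite{Sol2}. Our results agree with that theorem.
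\end{rem}

\end{document}
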